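# Adjoints without a unit: a Rees theorem for finitary 2-categories and their simple 2-representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the endomorphisms of a simple transitive 2-representation of any finitary 2-category form a finite tensor category. No duals are assumed. We deduce a categorical Rees theorem: every simple finitary semigroup category consists of the projective bimodules over two algebras in a finite tensor category, multiplied through a sandwich bimodule.

We then classify the simple transitive 2-representations of an arbitrary finitary 2-category in terms of exact module categories and subalgebras of explicit finite-dimensional algebras. Earlier general results required every 1-morphism to have adjoints.

## 1 Introduction

The theory of finite semigroups rests on a reduction to finite groups. By Rees' theorem [Re], each idempotent two-sided cell gives a matrix semigroup over a group, and these groups control the irreducible representations. Inverses are not assumed: finiteness supplies them.

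The finitary 2-categories of Mazorchuk and Miemietz [MM1] are the linear categorical counterpart of finite semigroups. The basic problem of their theory is to classify the simple transitive 2-representations, see [MM2] and the survey [Ma]. So far, general reduction theorems have needed the analogue of inverses, namely adjoints, as a hypothesis. This leaves two questions:

> *What replaces the maximal subgroups in a finitary 2-category without adjoints?*
> *Does it control the simple transitive 2-representations?*

One difficulty is that a cell has *no unit*, so one cannot even ask whether its objects have duals. Another is that its objects act by functors which are *not exact*, so lengths behave badly.

We take a link between duals and adjoints from Haïoun's study of the unit inclusion in a braided tensor category [Ha]. The adjunctibility data of that morphism ends in three functors: the unit $\eta$, the tensor product $T$, and a balanced version of $T$. Haïoun asks for bimodule right adjoints of all of them except $\eta$. Using [BJS, Proposition 4.1], he shows that, given enough compact-projectives, this holds exactly when the compact-projectives have duals.

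The condition on $T$ does not mention the unit, so it makes sense for a cell. We verify it in Corollary 4.7. The right adjoint of a module functor is always a lax module functor, and we get around the first difficulty by proving that the adjoints of module endofunctors of a simple module are strong. The proof is a Perron–Frobenius count that only uses epimorphisms, which deals with the second difficulty.

### Context

For 2-categories with adjoints, called fiat, simple transitive 2-representations come from coalgebra 1-morphisms [MMMT], and their classification reduces to a diagonal $\mathcal H$-cell [MMMTZ]. Stroiński [St2] characterized finite tensor categories among rigid semigroup categories. Building on [CSZ], Décoppet and Stroiński [DS] recently determined which finite monoidal categories with dualizable projectives are Morita equivalent to finite tensor categories. All these results assume duals. The automatic rigidity theorems of [EP] and [McR] assume a braiding and a weak form of duality.

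Without adjoints, only special families have been treated. These include projective bimodules over an algebra [MMZ], and the examples of [Zi, St1, JS], where new 2-representations are obtained by adjoining morphisms to known ones. A semigroup structure on the category of vector spaces is an invertible solution of the pentagon equation. These come from Hopf algebras by [BS, Da, Mi], which is the one-object semisimple precedent for our Rees theorem.

The Perron–Frobenius tools of Section 2.3 are due to [CM, KM, KMMZ]. We reprove what we need.

### Results

We work over an algebraically closed field $\Bbbk$ of any characteristic. Summing the Hom categories turns a finitary 2-category into a finitary monoidal category $\mathcal C$, and simple transitive 2-representations into what we call *simple modules*. Our first result is a Schur lemma.

**Theorem 1.1** (Theorem 3.5). *The module endofunctors of a simple module over a finitary monoidal category form a finite tensor category.*

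A *semigroup category* has a bilinear product and an associator satisfying the pentagon axiom, but need not have a unit. It is *simple* if its product is non-zero and it has no non-trivial two-sided tensor ideal of morphisms.

**Theorem 1.2** (Lemma 4.2, Theorem 4.5 and Proposition 4.6). *A finitary semigroup category is simple if and only if it is equivalent to the category of projective $A$-$B$-bimodules in a finite tensor category $\mathcal D$, with product*
$$X*Y=X\otimes_B\Pi\otimes_AY,$$
*for some algebras $A,B$ and some faithful $B$-$A$-bimodule $\Pi$ in $\mathcal D$. The category $\mathcal D$ is unique up to Morita equivalence.*

Each idempotent cell $\mathcal J$ of $\mathcal C$ gives a simple semigroup category, and hence data $(\mathcal D,A,B,\Pi)$. Each simple module belongs to one such cell, called its apex.

**Theorem 1.3** (Theorem 5.6 and Proposition 5.7). *The simple $\mathcal C$-modules with apex $\mathcal J$ are classified by pairs consisting of:*

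1. *an indecomposable exact $\mathcal D$-module category $\mathcal X$, and*
2. *a $\mathcal C$-stable algebra between $\operatorname{End}_A(Y)$ and $\operatorname{End}_B(\Pi\otimes_AY)$, where $Y$ is a projective generator of the category of $A$-modules in $\mathcal X$.*

*Two pairs give equivalent modules exactly when they are related by an equivalence of $\mathcal D$-module categories.*

We do not classify exact module categories themselves. They play the role of the representations of the maximal subgroups, and every finite tensor category occurs as some $\mathcal D$.

### Applications

The tensor product of a simple finitary semigroup category always satisfies the adjoint condition of [Ha] (Corollary 4.7). When there is a unit, we obtain a Wedderburn theorem with no duality hypothesis (Corollary 4.8).

If $\mathcal C$ is rigid, the second datum in Theorem 1.3 disappears (Corollary 5.8). In general it varies in continuous families, even when $\mathcal D$ is the category of vector spaces (Example 5.9).

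## 2 Finitary monoidal categories and their modules

We fix notation and recall the known results that we use. All categories and functors are $\Bbbk$-linear, and associators are suppressed.

### 2.1 Review of finitary categories

A category $\mathcal M$ is *finitary* if it is equivalent to the category of finite-dimensional projective modules over a finite-dimensional algebra. An *additive generator* is an object having every indecomposable as a summand. We write $|m|$ for the number of indecomposable summands of $m$, and $[\mathcal M]$ for the real vector space with basis the indecomposables.

The radical of $\mathcal M$ is a nilpotent ideal. An ideal lies in the radical unless it contains the identity of a non-zero object. A morphism is *split* if it is isomorphic to the sum of an identity and a zero morphism.

Let $\overline{\mathcal M}$ be the category of functors $\mathcal M^{op}\to\mathrm{vec}$. It is a finite abelian category whose projectives form $\mathcal M$. We identify functors on $\mathcal M$ with their right exact extensions to $\overline{\mathcal M}$.

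A functor $\tau:\mathcal M\to\mathcal N$ has an exact right adjoint $\tau^R:\overline{\mathcal N}\to\overline{\mathcal M}$. We call $\tau$ *dominant* if every object of $\mathcal N$ is a summand of some $\tau m$. In that case $\tau^R$ is faithful. We use Beck's theorem in the following form: an exact faithful functor between abelian categories which has a left adjoint is monadic.

Let $\mathcal C$ be a finitary monoidal category, whose unit may be decomposable. We write its product and its actions by juxtaposition.

**Definition 2.1.** A *module* is a finitary left $\mathcal C$-module category. A *submodule* is a full subcategory closed under sums, summands and the action. An ideal is *stable* if it is closed under the action. A non-zero module is *transitive* if it has no non-trivial submodule, and *simple* if it has no non-trivial stable ideal.

The morphisms factoring through a submodule form a stable ideal, so simple modules are transitive. In a transitive module every proper stable ideal lies in the radical. There is therefore a largest one, and dividing by it gives the *simple quotient*. A non-zero module functor is dominant if its target is transitive, and faithful if its source is simple.

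A *lax module functor* $\Phi:\mathcal L\to\overline{\mathcal M}$ has associative and unital natural maps $\phi_{K,x}:K\Phi(x)\to\Phi(Kx)$. It is *strong*, or simply a module functor, if these maps are invertible. The right adjoint of a module functor is lax, compatibly with composition, and the unit and counit respect the lax structures [Ke]. If $\mathcal C$ is rigid, every lax module functor is strong [DSPS, Section 2].

Given a semigroup category $\mathcal S$, we write $\mathcal S^+=\mathrm{vec}\oplus\mathcal S$ for the monoidal category obtained by adjoining a unit.

### 2.2 Review of finite tensor categories

A *finite tensor category* $\mathcal D$ is a finite abelian rigid monoidal category with simple unit. Its module categories are taken to be finite abelian, with action $\otimes$ right exact in each variable. We write ${}_A\mathcal D$, $\mathcal D_B$ and ${}_A\mathcal D_B$ for the categories of modules and bimodules over algebras in $\mathcal D$. Their projectives are the summands of free modules on projectives of $\mathcal D$.

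We use the following facts from [EO], [EGNO, Chapters 6 and 7] and [DSPS].

- **(F1)** A non-zero object of $\mathcal D$ acts exactly and faithfully on any module category. Duals of projectives are projective.
- **(F2)** Every right module category is of the form ${}_A\mathcal D$, and every left one is of the form $\mathcal D_E$. Evaluation at $B$ identifies the right exact module functors ${}_B\mathcal D\to{}_A\mathcal D$ with ${}_A\mathcal D_B$, and composition with the relative tensor product.
- **(F3)** For a left module category $\mathcal X$, the functor $\otimes:{}_A\mathcal D\times\mathcal X\to{}_A\mathcal X$ is universal among $\mathcal D$-balanced functors that are right exact in each variable.
- **(F4)** One calls $\mathcal X$ *exact* if $P\otimes\xi$ is projective for every projective $P\in\mathcal D$ and every $\xi\in\mathcal X$. Then $P\otimes f$ is split for every morphism $f$. If $\mathcal X$ is also indecomposable, $P$ is a projective generator and $\xi\ne0$, then $P\otimes\xi$ is a projective generator. This applies to $\mathcal D$ itself, on either side.

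By (F4), a fully faithful right exact module functor between indecomposable exact module categories sends a projective generator to a projective generator. It is therefore an equivalence.

### 2.3 Cells and dimensions

For indecomposables $K,F$ of $\mathcal C$, write $K\le F$ if $F$ is a summand of some $HKH'$. The equivalence classes of this preorder are the *cells*. A cell $\mathcal J$ is *idempotent* if some product of two of its elements has a summand in $\mathcal J$.

**Lemma 2.2** ([CM]). *Let $\mathcal M$ be a simple module. There is a cell $\mathcal J$, called the apex, such that an indecomposable $K$ acts non-trivially if and only if $K\le\mathcal J$. It is idempotent, and:*

1. *if $Ff$ is radical for every $F\in\mathcal J$, then $f=0$;*
2. *if $m\ne0$, then every indecomposable of $\mathcal M$ is a summand of $Fm$ for some $F\in\mathcal J$.*

*Proof.* If $F$ acts non-trivially, so does every $K\le F$. Choose a maximal cell $\mathcal J$ acting non-trivially. For $F\in\mathcal J$ and any $K$, each indecomposable summand of $KF$ or $FK$ lies in $\mathcal J$ or acts by zero.

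Hence the morphisms in point 1 form a stable ideal. It is proper, so it is zero. The summands in point 2 then generate a non-zero submodule, which must be $\mathcal M$.

If $K$ acts non-trivially, point 2 gives $KFm\ne0$ for some $F\in\mathcal J$. So $KF$ has a summand in $\mathcal J$. This shows that $K\le\mathcal J$, and taking $K\in\mathcal J$ shows that $\mathcal J$ is idempotent. ∎

Fix an idempotent cell $\mathcal J$. Discarding the summands outside $\mathcal J$ makes $\mathbb R\mathcal J$ an associative algebra and a $[\mathcal C]$-bimodule. We call a vector or a matrix *positive* if all its entries are strictly positive.

**Lemma 2.3** ([KM]). *Let $g=\sum_{F\in\mathcal J}F$. Then $gxg$ is positive for every $x\in\mathcal J$, and $\mathbb R\mathcal J$ contains a positive idempotent $e=\sum e_FF$.*

*Proof.* A subset of $\mathcal J$ spanning a sub-bimodule is empty or equal to $\mathcal J$. This applies to the support of $g^2$, so $g^2$ and $g^3$ are positive. It applies to $\{x:gxg=0\}$, which is therefore empty. Finally it applies to the support of each $gxg$.

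The operator $L(x)=gxg$ thus has a positive matrix. By the Perron–Frobenius theorem there is $\lambda>0$ such that $\lambda^{-n}L^n$ converges to a positive projection $p$ of rank one. Put $u=p(g)=\lim\lambda^{-n}g^{2n+1}$. Then $u^2=p(g^2)$ is a positive multiple of $u$, and we rescale $u$. ∎

**Definition 2.4.** A *$\mathcal J$-module* is a module $\mathcal L$ on which every $K>\mathcal J$ acts by zero, and in which every indecomposable is a summand of some $Fx$ with $F\in\mathcal J$.

The algebra $\mathbb R\mathcal J$ acts on $[\mathcal L]$. Applying $e$ to an additive generator gives a positive vector $r\in[\mathcal L]$ with $er=r$.

Let $\mathcal M$ be simple with apex $\mathcal J$. It is a $\mathcal J$-module. For $m\in\mathcal M$ put $d(m)=\sum_Fe_F|Fm|$. This is positive for $m\ne0$, and $e^2=e$ gives
$$\sum_{F\in\mathcal J}e_F\,d(Fm)=d(m).\tag{1}$$

**Lemma 2.5** ([KMMZ]). *For $F\in\mathcal J$ and $Y\in\overline{\mathcal M}$, the object $FY$ is projective.*

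*Proof.* Every morphism $f$ of $\mathcal M$ is isomorphic to $\mathrm{Id}_s\oplus f'$ with $f'$ radical, and $s$ is unique up to isomorphism. Put $\rho(f)=d(s)$ and $\rho^+(f)=\sum_Fe_F\,\rho(Ff)$. Both are additive under direct sums.

By (1) we have $\rho^+(f)=\rho(f)+\rho^+(f')$. Using $e^2=e$, and then this identity for each $Ff$, we get
$$\rho^+(f)=\sum_Fe_F\,\rho^+(Ff)=\rho^+(f)+\sum_Fe_F\,\rho^+\big((Ff)'\big).$$
So $G(Ff)'$ is radical for all $F,G\in\mathcal J$, and $(Ff)'=0$ by Lemma 2.2. Thus $Ff$ is split and its cokernel is projective. Every $Y$ is the cokernel of some $f$. ∎

The formula $d(Y)=\sum_Fe_F|FY|$ therefore extends $d$ to $\overline{\mathcal M}$, and (1) still holds.

**Lemma 2.6.** *If $p:Y\to Y'$ is an epimorphism in $\overline{\mathcal M}$, then $d(Y)\ge d(Y')$. If equality holds and $Y$ is projective, then $p$ is invertible.*

*Proof.* For $F\in\mathcal J$, the map $Fp$ is an epimorphism of projectives. This gives the inequality, and equality makes each $Fp$ invertible. If $Y$ is projective, then $p$ is the cokernel of a morphism $f$ of $\mathcal M$. We get $Ff=0$ for all $F\in\mathcal J$, so $f=0$. ∎

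## 3 Adjunctibility of module functors

In this section $\mathcal M$ is a simple module with apex $\mathcal J$. We first show that being strong passes to subquotients. We then exhibit the right adjoint of a module endofunctor as such a subquotient.

### 3.1 Lax module functors

Let $\mathcal L$ be a $\mathcal J$-module. The lax module functors $\mathcal L\to\overline{\mathcal M}$ form an abelian category $\operatorname{Lax}(\mathcal L,\mathcal M)$, with kernels and cokernels computed pointwise. Let $\operatorname{Fun}(\mathcal L,\mathcal M)$ be the full subcategory of strong ones. By Lemma 2.5, strong functors take values in $\mathcal M$.

**Proposition 3.1.** *The subcategory $\operatorname{Fun}(\mathcal L,\mathcal M)$ is closed under subobjects and quotients in $\operatorname{Lax}(\mathcal L,\mathcal M)$.*

*Proof.* Let $\Psi$ be a quotient of a strong functor $\Phi$. Its structure maps $\psi_{K,x}$ are epimorphisms. So for $F\in\mathcal J$ and $x$ indecomposable,
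$$d\big(F\Psi(x)\big)\ge d\big(\Psi(Fx)\big).$$
Let $\delta$ be the linear form on $[\mathcal L]$ given by $\delta(x)=d(\Psi x)$. Choose a positive $r=\sum r_xx$ with $er=r$. Multiply the inequality by $e_Fr_x$ and sum over $F$ and $x$. The left side becomes $\delta(r)$ by (1), and the right side becomes $\delta(er)=\delta(r)$.

All the inequalities are therefore equalities. By Lemmas 2.5 and 2.6, $\psi_{F,x}$ is invertible for $F\in\mathcal J$.

For arbitrary $K$ we have $\psi_{KF,x}=\psi_{K,Fx}\circ K\psi_{F,x}$. The left side is invertible, since the summands of $KF$ outside $\mathcal J$ act by zero on both modules. Hence $\psi_{K,Fx}$ is invertible. Every indecomposable of $\mathcal L$ is a summand of some $Fx$, so $\Psi$ is strong.

In particular $\Psi$ has projective values, so $\Phi\to\Psi$ splits pointwise. Every $K$ then preserves its kernel, which is therefore strong too. ∎

**Corollary 3.2.** *The category $\operatorname{Fun}(\mathcal L,\mathcal M)$ is finite abelian, and its short exact sequences split pointwise. For $x\in\mathcal L$ and $m\in\mathcal M$ it contains an object $Q_{x,m}$ with*
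$$\operatorname{Hom}(Q_{x,m},\Phi)\cong\operatorname{Hom}(m,\Phi x)$$
*naturally in the strong functor $\Phi$.*

*Proof.* Consider
$$P_{x,m}(y)=\int^{K\in\mathcal C}\operatorname{Hom}(Kx,y)\otimes_\Bbbk Km.\tag{2}$$
This is a finite colimit, because $\mathcal C$ has an additive generator. It has a lax structure, induced by sending the term indexed by $K$ to the one indexed by $HK$.

A natural transformation $P_{x,m}\to\Phi$ is a family of maps $Km\to\Phi(Kx)$ natural in $K$. It respects the lax structures exactly when it is obtained from its component at the unit through $\phi$. So $P_{x,m}$ represents $\Phi\mapsto\operatorname{Hom}(m,\Phi x)$ on lax functors.

For additive generators $x$ and $m$, this object is a projective generator. Lengths and Hom spaces are finite, so $\operatorname{Lax}(\mathcal L,\mathcal M)$ is the category of finite-dimensional modules over a finite-dimensional algebra. A full subcategory closed under sums and subquotients consists of the modules over a quotient algebra. We take $Q_{x,m}$ to be the largest strong quotient of $P_{x,m}$. ∎

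**Corollary 3.3.** *Let $\mathfrak a$ be a nilpotent stable ideal of $\mathcal L$. If there is a non-zero module functor $\mathcal L\to\mathcal M$, then there is a non-zero module functor $\mathcal L/\mathfrak a\to\mathcal M$.*

*Proof.* Given $\Phi\ne0$, let $(\mathfrak a\Phi)(x)$ be the sum of the images of the maps $\Phi(f)$, for $f\in\mathfrak a$ with target $x$. This is a lax subfunctor, since $\mathfrak a$ is stable and the action is right exact. It is proper, since otherwise $\Phi=\mathfrak a^n\Phi$ for all $n$. The quotient kills $\mathfrak a$, and it is strong by Proposition 3.1. ∎

### 3.2 Schur's lemma

Write $\operatorname{End}(\mathcal M)=\operatorname{Fun}(\mathcal M,\mathcal M)$. Composition is exact in both variables, by pointwise splitting.

Let $V\in\operatorname{End}(\mathcal M)$. Applying $V$ to the universal map $m\to Q_{x,m}(x)$ defines a morphism
$$\gamma_m:Q_{x,Vm}\longrightarrow V\circ Q_{x,m}.$$

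**Lemma 3.4.** *The morphism $\gamma_m$ is invertible.*

*Proof.* The functor $V$ is right exact and strong, so (2) gives $P_{x,Vm}\cong V\circ P_{x,m}$. This isomorphism lifts $\gamma_m$. Hence $\gamma_m$ is an epimorphism.

By Lemma 2.2, $e$ acts on $[\mathcal M]$ by a positive idempotent matrix. This matrix has rank one by the Perron–Frobenius theorem, so $ez=d(z)r$ for a positive vector $r$. Since $V$ commutes with $e$, there is a scalar $\nu$ with
$$Vr=\nu r,\qquad d(Vz)=\nu\,d(z).$$

Fix $y\in\mathcal M$, and let $q$ be the linear form on $[\mathcal M]$ given by $q(m)=d(Q_{x,m}(y))$. The epimorphism $\gamma_m$ gives $q(Vm)\ge\nu q(m)$. Summing over the indecomposables $m$ with weights $r_m$ yields $\nu q(r)$ on both sides. So equality holds for every $m$, and $\gamma_m$ is invertible at $y$ by Lemma 2.6. ∎

**Theorem 3.5.** *The category $\operatorname{End}(\mathcal M)$ is a finite tensor category.*

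*Proof.* It is finite abelian by Corollary 3.2.

*The unit is simple.* Let $\Phi$ be a non-zero subobject of $\mathrm{Id}$. It is faithful, and $\Phi(m)$ is a summand of $m$. So $\Phi(m)=m$ for every indecomposable $m$.

*Right adjoints.* Let $V\in\operatorname{End}(\mathcal M)$. Choose an additive generator $x$ and an epimorphism $u:m\to V^R(x)$ with $m\in\mathcal M$. The mate $Vm\to x$ of $u$ corresponds to a morphism $c:Q_{x,Vm}\to\mathrm{Id}$. The mate of
$$c\circ\gamma_m^{-1}:V\circ Q_{x,m}\longrightarrow\mathrm{Id}$$
is a morphism of lax functors $Q_{x,m}\to V^R$. By construction, its component at $x$ composed with the universal map is $u$. It is therefore an epimorphism at $x$, hence everywhere.

By Proposition 3.1, $V^R$ is strong. So it is a right adjoint of $V$ in $\operatorname{End}(\mathcal M)$.

*Left adjoints.* It suffices to show that the contravariant endofunctor $V\mapsto V^R$ is essentially surjective. It is fully faithful, by taking mates. It is exact, because $\operatorname{Hom}(m,V^Rx)=\operatorname{Hom}(Vm,x)$ and exact sequences split pointwise.

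Let $P$ be projective. Then $P^R$ is a retract of $P^RPP^R$, and
$$\operatorname{Hom}(P^RPP^R,W)\cong\operatorname{Hom}(P,P^{RR}WP)$$
is exact in $W$. So $P^R$ is projective. Being fully faithful, $(-)^R$ permutes the finitely many indecomposable projectives.

Every object is thus the cokernel of a morphism $h^R$, and is isomorphic to $(\ker h)^R$. ∎

**Corollary 3.6.** *Let $\tau:\mathcal M\to\mathcal K$ be a dominant module functor, and suppose that there is a faithful module functor $\Psi:\mathcal K\to\mathcal M$. Then $\tau^R$ restricts to a module functor $\mathcal K\to\mathcal M$.*

*Proof.* Put $V=\Psi\tau$. The unit of $\Psi\dashv\Psi^R$ gives a morphism of lax functors $\tau^R\tau\to V^RV$. It is a monomorphism, since the maps $\operatorname{Hom}(\tau m',\tau m)\to\operatorname{Hom}(Vm',Vm)$ are injective.

By Theorem 3.5 and Proposition 3.1, $\tau^R\tau$ is strong. So $\tau^R$ has projective values and invertible structure maps on the objects $\tau m$, and hence on their summands. ∎

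## 4 The tensor product of a cell

We describe the categories appearing in Theorem 1.2, and then show that every cell gives one of them.

### 4.1 Rees categories

**Definition 4.1.** Let $A$ and $B$ be algebras in a finite tensor category $\mathcal D$. A non-zero bimodule $\Pi\in{}_B\mathcal D_A$ is *faithful* if $\Pi\otimes_A-$ is faithful on projective left $A$-modules and $-\otimes_B\Pi$ is faithful on projective right $B$-modules.

The associated *Rees category* $\mathcal R$ is $\operatorname{Proj}({}_A\mathcal D_B)$ with product $X*Y=X\otimes_B\Pi\otimes_AY$.

This product preserves projectives, because
$$(A\otimes P\otimes B)*(A\otimes P'\otimes B)=A\otimes(P\otimes\Pi\otimes P')\otimes B.$$
For an exact $\mathcal D$-module category $\mathcal X$, the same formula makes $\mathcal R$ act on
$$\Delta(\mathcal X):=\operatorname{Proj}({}_A\mathcal X).$$

**Lemma 4.2.** *Let $\mathcal R$ be a Rees category. Then:*

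1. *$\mathcal R$ is simple.*
2. *If $\mathcal X$ is indecomposable exact, then $\Delta(\mathcal X)$ is a simple $\mathcal R^+$-module on which $\mathcal R$ acts non-trivially.*
3. *The functor $i:Z\mapsto-\otimes Z$ is a monoidal equivalence $\mathcal D\to\operatorname{End}(\Delta(\mathcal D))^{rev}$, where $rev$ reverses the product.*

*Proof.* Let $P$ be a projective generator of $\mathcal D$, and put $G=A\otimes P\otimes B$.

For point 1, let $f\ne0$ be a morphism of $\mathcal R$. Its source and target are projective left $A$-modules, so $\Pi\otimes_Af\ne0$. This is a morphism of projective right $B$-modules, so $h=\Pi\otimes_Af\otimes_B\Pi\ne0$. Now
$$G*f*G=A\otimes(P\otimes h\otimes P)\otimes B,$$
and $P\otimes h\otimes P$ is non-zero and split by (F1) and (F4). So the ideal generated by $f$ contains the identity of $A\otimes P'\otimes B$ for some projective $P'\ne0$. The product of $G$ with this object is an additive generator, by (F4).

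For point 2, write $\mathcal X=\mathcal D_E$. The objects of $\Delta(\mathcal X)$ are projective left $A$-modules. So a non-zero morphism $f$ has $h=\Pi\otimes_Af\ne0$, and $Gf=A\otimes(P\otimes h)$. We conclude by (F4) as before.

For point 3, the functor $i$ is monoidal, exact and faithful. Fix $m\ne0$ in $\Delta(\mathcal D)$ and put $W=\Pi\otimes_Am\ne0$. The structure maps of a module endofunctor $\Phi$ at the pairs $(y\otimes B,m)$ are isomorphisms $y\otimes(\Pi\otimes_A\Phi m)\to\Phi(y\otimes W)$. By the module functor axiom they form an isomorphism of module functors
$$i(\Pi\otimes_A\Phi m)\cong i(W)\otimes\Phi.\tag{3}$$
It is natural in $\Phi$, and for $\Phi=i(Z)$ it is the monoidal structure of $i$.

Let $t:iZ\to iZ'$ be a morphism. By (3), $i(W)\otimes t$ is in the image of $i$. So is $i(W^*\otimes W)\otimes t$, and hence so is the composite of $t$ with the image under $i$ of the epimorphism $W^*\otimes W\otimes Z\to Z$. As $i$ is exact and faithful, $t$ is in the image too. So $i$ is full.

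By (F4), the unit of $\mathcal D$ is the cokernel of a map $P_1\otimes W\to P_0\otimes W$. Tensoring with $\Phi$ and using (3) presents $\Phi$ as the cokernel of a map between objects in the image of $i$. So $i$ is essentially surjective. ∎

### 4.2 The simple quotient of a cell

Fix an idempotent cell $\mathcal J$ of $\mathcal C$. Write $\boxtimes$ for the tensor product of finitary categories, completed under sums and summands. Put $\mathcal C^e=\mathcal C\boxtimes\mathcal C^{rev}$. Since $\Bbbk$ is algebraically closed, its indecomposables are the pairs of indecomposables of $\mathcal C$, and its cells are the products of two cells.

Take the additive closure of the indecomposables $\ge\mathcal J$, and kill the morphisms factoring through sums of indecomposables $>\mathcal J$. The result $\widetilde{\mathcal S}$ is a transitive $\mathcal C^e$-module. Its simple quotient $\mathcal S=\mathcal S_{\mathcal J}$ is a semigroup category whose indecomposables are the elements of $\mathcal J$. By Lemma 2.3, it is a $\mathcal J$-module on each side, and its apex over $\mathcal C^e$ is $\mathcal J\times\mathcal J$.

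Every simple finitary semigroup category $\mathcal S$ arises in this way, from $\mathcal C=\mathcal S^+$.

We call a *base* of $\mathcal J$ a simple module $\mathcal M$ with apex $\mathcal J$, together with a dominant module functor $\sigma:\mathcal M\to\mathcal S$. We obtain one from a quotient of the tensor product, seen as a bimodule functor.

**Proposition 4.3.** *A base exists. On any simple module $\mathcal N$ with apex $\mathcal J$, the action of $\widetilde{\mathcal S}$ factors through $\mathcal S$.*

*Proof.* Let $\mathcal L$ be a minimal non-zero $\mathcal C$-submodule of $\widetilde{\mathcal S}$. It is transitive. It is a $\mathcal J$-module, because $gx\ne0$ for all $x\in\mathcal J$. Its simple quotient $\mathcal M=\mathcal L/\mathfrak r$ has apex $\mathcal J$.

The tensor product $T:\mathcal L\boxtimes\mathcal S\to\mathcal S$ is a non-zero $\mathcal C^e$-module functor. Its source is a $(\mathcal J\times\mathcal J)$-module, and its target is simple. We apply Corollary 3.3 over $\mathcal C^e$ to the nilpotent ideal $\mathfrak r\boxtimes\mathcal S$. This gives a non-zero, hence dominant, $\mathcal C^e$-module functor
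$$\Sigma:\mathcal M\boxtimes\mathcal S\longrightarrow\mathcal S.$$
We take $\sigma=\Sigma(-\boxtimes G)$ for an additive generator $G$ of $\mathcal S$.

Let $\mathfrak j$ be the kernel of $\widetilde{\mathcal S}\to\mathcal S$. Its restriction to $\mathcal L$ is a proper stable ideal, so it lies in $\mathfrak r$. Hence $\mathfrak j$ acts by zero on $\mathcal M$.

For a suitable $n\in\mathcal N$, the module functor $\mathcal L\to\mathcal N$, $x\mapsto xn$, is non-zero. Corollary 3.3 gives a non-zero, hence dominant, module functor $\mathcal M\to\mathcal N$. So $\mathfrak j$ acts by zero on $\mathcal N$. ∎

For such an $\mathcal N$ and for $Y\in\overline{\mathcal N}$, we now have a module functor
$$\mathrm{ev}_Y:\mathcal S\to\mathcal N,\qquad F\mapsto FY.$$
If $Y$ is an additive generator of $\mathcal N$, the kernel of $\mathrm{ev}_Y$ is a proper $\mathcal C^e$-stable ideal. In that case $\mathrm{ev}_Y$ is faithful.

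### 4.3 The Rees theorem

Fix a base $(\mathcal M,\sigma)$, and put
$$\mathcal D=\operatorname{End}(\mathcal M)^{rev}.$$
This finite tensor category acts on $\overline{\mathcal M}$ from the right, commuting with $\mathcal C$. Using (F2), we identify $\overline{\mathcal M}$ with ${}_A\mathcal D$ for an algebra $A$.

By Corollary 3.6, applied with a faithful $\mathrm{ev}_m$, the adjoint $\sigma^R$ is a module functor. So
$$B=\sigma^R\sigma$$
is an algebra in $\mathcal D$.

For a simple module $\mathcal N$ with apex $\mathcal J$, put $\mathcal X_{\mathcal N}=\operatorname{Fun}(\mathcal M,\mathcal N)$. It is a left $\mathcal D$-module category, with $V\otimes\tau=\tau\circ V$.

**Lemma 4.4.** *The functor $\sigma^R$ induces an equivalence $\overline{\mathcal S}\simeq{}_A\mathcal D_B$. The functor $\Phi\mapsto\Phi\sigma$ induces equivalences $\operatorname{Fun}(\mathcal S,\mathcal N)\simeq{}_B(\mathcal X_{\mathcal N})$, compatible with postcomposition by module functors.*

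*Proof.* Both functors are exact, and they are faithful because $\sigma$ is dominant. Their left adjoints are $\sigma$ and $\tau\mapsto\tau\sigma^R$. The resulting monads are $-\otimes B$ and $B\otimes-$, and Beck's theorem applies. ∎

Put $\mathcal H=\operatorname{Fun}(\mathcal S,\mathcal M)$. Taking $\mathcal N=\mathcal M$ gives an equivalence of right $\mathcal D$-module categories $\mathcal H\simeq{}_B\mathcal D$, which sends $\sigma^R$ to $B$.

The functor $\mathrm{ev}:\overline{\mathcal M}\to\mathcal H$ is right exact. The structure maps $FV(Y)\cong V(FY)$ make it a $\mathcal D$-module functor. By (F2) it is $\Pi\otimes_A-$ for some $\Pi\in{}_B\mathcal D_A$.

**Theorem 4.5.** *The bimodule $\Pi$ is faithful, and $\mathcal S$ is equivalent, as a semigroup category, to the Rees category of $(\mathcal D,A,B,\Pi)$. If $F\in\mathcal S$ corresponds to $X_F$, then $F$ acts on $\overline{\mathcal M}$ as the $\mathcal D$-module functor $X_F\otimes_B\Pi\otimes_A-$.*

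*Proof.* Each $F\in\mathcal S$ defines an exact $\mathcal D$-module functor
$$\Theta_F:\mathcal H\to\overline{\mathcal M},\qquad\Phi\mapsto\Phi(F).$$
Under (F2) it corresponds to the bimodule $X_F=\Theta_F(\sigma^R)=\sigma^R(F)$, on which $B$ acts through the counit of $\sigma\dashv\sigma^R$. By Lemma 4.4, $F\mapsto X_F$ is an equivalence $\mathcal S\to\operatorname{Proj}({}_A\mathcal D_B)$. The action of $F$ on $\overline{\mathcal M}$ is $\Theta_F\circ\mathrm{ev}$, which gives the last assertion.

The structure maps $\phi_{F,G}:F\Phi(G)\to\Phi(FG)$ form a natural isomorphism
$$\Theta_F\circ\mathrm{ev}\circ\Theta_G\cong\Theta_{FG}.$$
It is an isomorphism of $\mathcal D$-module functors, by the definition of the structure maps of a composite $V\circ\Phi$. It therefore gives $X_F*X_G\cong X_{FG}$.

Evaluated at $\Phi$, compatibility with the associators reads
$$\phi_{F,GH}\circ F\phi_{G,H}=\phi_{FG,H}.$$
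This is the module functor axiom for $\Phi$.

Finally, $\Pi\ne0$ because the product of $\mathcal S$ is non-zero. Let $f$ be a morphism of projective left $A$-modules with $\Pi\otimes_Af=0$. Then $f\otimes B$ is a morphism of $\mathcal S$ killed by left multiplication by $\mathcal J$. It is zero by Lemma 2.2, applied to the $\mathcal C^e$-module $\mathcal S$. So $f=0$. The other side is symmetric. ∎

**Proposition 4.6.** *The tensor categories $\mathcal D$ and $\mathcal D'$ attached to two bases are Morita equivalent: each is the category of bimodules over an algebra in the other. The same holds for any two presentations of a semigroup category as a Rees category.*

*Proof.* Let $(\mathcal M,\sigma)$ and $(\mathcal M',\sigma')$ be bases. Composing $\sigma$ and $\sigma'$ with faithful evaluation functors gives non-zero module functors $\tau:\mathcal M\to\mathcal M'$ and $\mathcal M'\to\mathcal M$. Both are faithful and dominant.

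By Corollary 3.6, $E=\tau^R\tau$ is an algebra in $\mathcal D$, and $\overline{\mathcal M'}\simeq\overline{\mathcal M}_E$ compatibly with the action of $\mathcal C$. The functor $\mathcal D'\to\mathcal D$, $V\mapsto\tau^RV\tau$, is exact and faithful, with left adjoint $Z\mapsto\tau Z\tau^R$. By Beck's theorem it induces an equivalence $\mathcal D'\simeq{}_E\mathcal D_E$. Its inverse is the monoidal functor $Z\mapsto-\otimes_EZ$.

By Lemma 4.2, a presentation as a Rees category $\mathcal R$ provides the base $(\Delta(\mathcal D),-\otimes B)$ for $\mathcal R^+$. The data attached to this base is the given $(\mathcal D,A,B,\Pi)$, so the second assertion follows. ∎

This completes the proof of Theorem 1.2.

### 4.4 The adjoint of the tensor product, and units

We return to the condition of [Ha] recalled in the introduction.

**Corollary 4.7.** *The exact right adjoint of $T:\mathcal S\boxtimes\mathcal S\to\mathcal S$ is a bimodule functor.*

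*Proof.* By symmetry, we only treat the left action. Choose $m$ such that $G=\sigma m$ is an additive generator. Evaluating presheaves at $G$ in the second variable is a conservative left module functor $\overline{\mathcal S\boxtimes\mathcal S}\to\overline{\mathcal S}$. Its composite with $T^R$ is the right adjoint of $F\mapsto FG$, which is the functor $\sigma\circ\mathrm{ev}_m$.

We know that $\sigma^R$ is strong, so it remains to treat $\mathrm{ev}_m^R$. The composite $\sigma^R\,\mathrm{ev}_m^R=(\mathrm{ev}_m\sigma)^R$ is strong by Theorem 3.5. Since $\sigma^R$ is strong and conservative, $\mathrm{ev}_m^R$ is strong. ∎

**Corollary 4.8.** *Let $\mathcal A$ be a finite abelian monoidal category whose product is right exact in each variable. Suppose that its projectives are closed under the product and form a simple semigroup category. Then $\mathcal A\simeq{}_A\mathcal D_A$ for an algebra $A$ in a finite tensor category $\mathcal D$.*

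*Proof.* By Theorem 4.5 and right exactness, $\mathcal A\simeq({}_A\mathcal D_B,*)$. Let $I$ be its unit. Consider the $\mathcal D$-module endofunctor $L=I\otimes_B\Pi\otimes_A-$ of ${}_A\mathcal D$. Its right adjoint is a module functor, because $\mathcal D$ is rigid.

The adjunction lifts to right $B$-modules, where $L$ becomes the equivalence $I*-$. So its unit and counit are invertible after tensoring with $B$. By (F1) they are invertible.

Thus $I\otimes_B\Pi$ is an invertible bimodule, and by symmetry so is $\Pi\otimes_AI$. Hence $\Pi$ is invertible, and $X\mapsto X\otimes_B\Pi$ is a monoidal equivalence onto ${}_A\mathcal D_A$. ∎

## 5 Classification of simple modules

We keep the base $(\mathcal M,\sigma)$ and the data $(\mathcal D,A,B,\Pi)$. All simple modules in this section have apex $\mathcal J$. We first construct one simple module for each indecomposable exact module category. We then show that all others are obtained by adjoining morphisms.

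### 5.1 Standard modules

**Lemma 5.1.** *If $\mathcal N$ is simple, then $\mathcal X_{\mathcal N}$ is a non-zero indecomposable exact $\mathcal D$-module category.*

*Proof.* For $n\ne0$ in $\mathcal N$, the object $\mathrm{ev}_n\sigma$ of $\mathcal X_{\mathcal N}$ is non-zero by Lemma 2.2. Likewise $W_m=\mathrm{ev}_m\sigma\in\mathcal D$ is non-zero for $m\ne0$. Naturally in $\tau\in\mathcal X_{\mathcal N}$, we have
$$W_m\otimes\tau=\tau\,\mathrm{ev}_m\,\sigma\cong\mathrm{ev}_{\tau m}\,\sigma.\tag{4}$$

So $W_m\otimes-$ factors through $\tau\mapsto\tau m$, and it sends every short exact sequence to a split one. By (F4), each projective $P\in\mathcal D$ is a summand of some $P'\otimes W_m$, so $P\otimes-$ has the same property. Therefore
$$\operatorname{Hom}(P\otimes\tau,-)\cong\operatorname{Hom}(\tau,P^*\otimes-)$$
is exact, and $\mathcal X_{\mathcal N}$ is exact.

A non-zero $\tau$ is dominant. By (4), $\mathrm{ev}_n\sigma$ is then a summand of $W_m\otimes\tau$ for some $m$. So $\mathrm{ev}_n\sigma$ lies in every non-zero direct summand of the module category $\mathcal X_{\mathcal N}$, which is thus indecomposable. ∎

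Let $\mathcal X$ be indecomposable exact. By (F3), the action of $\mathcal C$ on $\overline{\mathcal M}={}_A\mathcal D$ induces an action on ${}_A\mathcal X$. The projectives of ${}_A\mathcal X$ are the summands of the objects $m\otimes\xi$ with $m\in\mathcal M$, so this action preserves $\Delta(\mathcal X)$. By Theorem 4.5 and Lemma 4.2, $\Delta(\mathcal X)$ is a simple module with apex $\mathcal J$.

Consider the exact $\mathcal D$-module functor
$$\kappa:\mathcal X\to\mathcal X_{\Delta(\mathcal X)},\qquad\kappa(\xi)=-\otimes\xi.$$
Write $\alpha_*$ for postcomposition with a module functor $\alpha$. By (F3), the assignment $\alpha\mapsto\alpha_*\kappa$ is an equivalence
$$\operatorname{Fun}(\Delta(\mathcal X),\mathcal N)\simeq\{\text{right exact }\mathcal D\text{-module functors }\mathcal X\to\mathcal X_{\mathcal N}\}.\tag{5}$$

**Lemma 5.2.** *The functor $\kappa$ is an equivalence.*

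*Proof.* Write $\mathcal X=\mathcal D_E$, so that ${}_A\mathcal X=\overline{\mathcal M}_E$. After forgetting the action of $E$, the functor $\kappa(\xi)$ is the module endofunctor $\xi$ of $\mathcal M$. So a morphism $\kappa(\xi)\to\kappa(\xi')$ is a morphism $\xi\to\xi'$ of $\mathcal D$ which commutes with $E$. Thus $\kappa$ is fully faithful. It is an equivalence by Lemma 5.1 and the end of Section 2.2. ∎

### 5.2 Multipliers

**Definition 5.3.** Let $\mathcal N_0$ be a simple module. A *multiplier* from $Y$ to $Y'$ is a morphism $t:\mathrm{ev}_Y\to\mathrm{ev}_{Y'}$. Explicitly, it is a family of maps $t_F:FY\to FY'$, natural in $F\in\mathcal S$, with $t_{KF}=Kt_F$.

Multipliers form a category with the same objects as $\mathcal N_0$, on which $\mathcal C$ acts by $(Kt)_F=t_{FK}$. By Lemma 2.2 it contains $\mathcal N_0$, through $f\mapsto(Ff)_F$.

A *thickening* of $\mathcal N_0$ is a linear subcategory $\mathcal U$ of multipliers which contains $\mathcal N_0$ and is stable under $\mathcal C$. We write $\widehat{\mathcal U}$ for its idempotent completion.

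For $F\in\mathcal J$ we have $(Ft)_G=t_{GF}=Gt_F$. In other words,
$$Ft=t_F\ \text{ is a morphism of }\mathcal N_0.\tag{6}$$
So stability is only a condition on the objects strictly below $\mathcal J$.

**Lemma 5.4.** *The module $\widehat{\mathcal U}$ is simple with apex $\mathcal J$. The inclusion $\alpha:\mathcal N_0\to\widehat{\mathcal U}$ induces an equivalence $\alpha_*:\mathcal X_{\mathcal N_0}\to\mathcal X_{\widehat{\mathcal U}}$.*

*Proof.* The category $\widehat{\mathcal U}$ is finitary, because it has finite-dimensional Hom spaces and $\alpha$ is dominant. A non-zero stable ideal contains a non-zero multiplier. By (6) it contains a non-zero morphism of $\mathcal N_0$, and hence all identities. The same objects of $\mathcal C$ act by zero on both modules, so the apex is $\mathcal J$.

Let $\tau,\tau'\in\mathcal X_{\mathcal N_0}$, and let $h:\alpha\tau\to\alpha\tau'$ be a morphism. For $F\in\mathcal J$, the component $h_{Fm}$ equals $Fh_m$ up to the structure maps of $\tau$ and $\tau'$. It lies in $\mathcal N_0$ by (6). Every indecomposable of $\mathcal M$ is a retract of some $Fm$, so all components of $h$ lie in $\mathcal N_0$.

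The exact $\mathcal D$-module functor $\alpha_*$ is therefore fully faithful. By Lemma 5.1 it is an equivalence. ∎

**Lemma 5.5.** *Let $\alpha:\mathcal N_0\to\mathcal N$ be a module functor between simple modules such that $\alpha_*:\mathcal X_{\mathcal N_0}\to\mathcal X_{\mathcal N}$ is an equivalence. There is a unique thickening $\mathcal U$ of $\mathcal N_0$ such that $\alpha$ extends to an equivalence of modules $\widehat{\mathcal U}\simeq\mathcal N$.*

*Proof.* By Lemma 4.4, $\alpha$ also induces an equivalence $\operatorname{Fun}(\mathcal S,\mathcal N_0)\to\operatorname{Fun}(\mathcal S,\mathcal N)$. A morphism $f:\alpha Y\to\alpha Y'$ gives a morphism $\alpha\,\mathrm{ev}_Y\to\alpha\,\mathrm{ev}_{Y'}$. So there is a unique multiplier $t$ with
$$Ff=\alpha(t_F)\quad\text{for all }F\in\mathcal S,\tag{7}$$
where we suppress the structure maps of $\alpha$.

The assignment $f\mapsto t$ is injective by Lemma 2.2. By the uniqueness of $t$, it respects composition and the action, and sends $\alpha(h)$ to $h$. Its image is thus a thickening $\mathcal U$, and $\alpha$ extends to a fully faithful module functor on $\mathcal U$. Since $\alpha$ is dominant, we get $\widehat{\mathcal U}\simeq\mathcal N$.

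By (6), any extension of $\alpha$ to a thickening sends $t$ to a morphism $f$ satisfying (7). This proves uniqueness. ∎

### 5.3 The classification

An equivalence of $\mathcal D$-module categories $\beta:\mathcal X\to\mathcal X'$ induces an equivalence of modules $\Delta(\beta)$, which transports thickenings.

**Theorem 5.6.** *Every simple module with apex $\mathcal J$ is equivalent to $\widehat{\mathcal U}$, for some indecomposable exact $\mathcal D$-module category $\mathcal X$ and some thickening $\mathcal U$ of $\Delta(\mathcal X)$. Every such pair gives a simple module with apex $\mathcal J$.*

*Two pairs $(\mathcal X,\mathcal U)$ and $(\mathcal X',\mathcal U')$ give equivalent modules if and only if some equivalence $\beta:\mathcal X\to\mathcal X'$ transports $\mathcal U$ to $\mathcal U'$.*

*Proof.* Let $\mathcal N$ be simple. Then $\mathcal X=\mathcal X_{\mathcal N}$ is indecomposable exact by Lemma 5.1. By (5) there is a module functor $\alpha:\Delta(\mathcal X)\to\mathcal N$ with $\alpha_*\kappa\cong\mathrm{Id}$. By Lemma 5.2, $\alpha_*$ is an equivalence, and Lemma 5.5 gives the first assertion. The second is Lemma 5.4.

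Let $\Gamma:\widehat{\mathcal U}\to\widehat{\mathcal U'}$ be an equivalence, and let $\alpha,\alpha'$ be the inclusions of $\Delta(\mathcal X)$ and $\Delta(\mathcal X')$. By Lemmas 5.2 and 5.4, there is an equivalence $\beta:\mathcal X\to\mathcal X'$ with
$$\alpha'_*\kappa'\beta\cong\Gamma_*\alpha_*\kappa.$$
By (5) we get $\alpha'\Delta(\beta)\cong\Gamma\alpha$. The uniqueness in Lemma 5.5 shows that $\beta$ transports $\mathcal U$ to $\mathcal U'$. The converse is immediate. ∎

It remains to compute the multipliers.

**Proposition 5.7.** *The multipliers from $Y$ to $Y'$ in $\Delta(\mathcal X)$ are the $B$-module morphisms $\Pi\otimes_AY\to\Pi\otimes_AY'$. For an additive generator $Y$, the linear categories of multipliers containing $\Delta(\mathcal X)$ correspond to the algebras between $\operatorname{End}_A(Y)$ and $\operatorname{End}_B(\Pi\otimes_AY)$.*

*Proof.* Lemmas 4.4 and 5.2 give $\operatorname{Fun}(\mathcal S,\Delta(\mathcal X))\simeq{}_B\mathcal X$. This equivalence sends $\mathrm{ev}_{m\otimes\xi}\cong\kappa(\xi)\circ\mathrm{ev}_m$ to $(\Pi\otimes_Am)\otimes\xi$, by the definition of $\Pi$. The identification is natural and balanced in $(m,\xi)$. By (F3), it identifies $\mathrm{ev}$ with $\Pi\otimes_A-$.

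Every object of $\Delta(\mathcal X)$ is a retract of a sum of copies of $Y$, which gives the second assertion. ∎

Calling such an algebra $\mathcal C$-stable when the corresponding category is, we obtain Theorem 1.3.

**Corollary 5.8.** *If $\mathcal C$ is rigid, then $\Delta$ induces a bijection between equivalence classes of indecomposable exact $\mathcal D$-module categories and of simple modules with apex $\mathcal J$.*

*Proof.* Let $\alpha:\mathcal N_0\to\widehat{\mathcal U}$ be the inclusion attached to a thickening. Since $\mathcal C$ is rigid, $\alpha^R$ is a module functor. It induces a right adjoint of the equivalence $\alpha_*$, so the unit $\tau\to\alpha^R\alpha\tau$ is invertible for every $\tau\in\mathcal X_{\mathcal N_0}$. A non-zero $\tau$ is dominant, so $\alpha$ is fully faithful and $\mathcal U=\mathcal N_0$. ∎

### 5.4 Examples

**Example 5.9.** Take $\mathcal D=\mathrm{vec}$ and $\mathcal C=\mathcal R^+$. The only choice for $\mathcal X$ is $\mathrm{vec}$, it has no non-trivial autoequivalence, and stability is automatic by (6). So the simple modules not killed by $\mathcal R$ are in bijection with the algebras between $A^{op}$ and $\operatorname{End}_B(\Pi)$.

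For $\Pi=A=B$ there is exactly one, in agreement with [MMZ]. For $A=B=\Bbbk$ and $\Pi=\Bbbk^n$, the category $\mathcal R$ is semisimple with a single simple object. It nevertheless has one simple module for each unital subalgebra of $M_n(\Bbbk)$, and distinct conjugate subalgebras give inequivalent modules.

**Example 5.10.** Let $\Lambda$ be the zigzag algebra of a star with centre $0$ and leaves $1,\dots,n$, with primitive idempotents $\varepsilon_i$. Let $\mathcal C$ be the additive category of bimodules generated by $\Lambda$ and the $\Lambda\varepsilon_i\otimes_\Bbbk\varepsilon_0\Lambda$. Let $\mathcal N_0$ be the simple quotient of the module of projective $\Lambda$-modules.

Every $\varepsilon_0\Lambda\varepsilon_0$-linear map $\varepsilon_0Y\to\varepsilon_0Y'$ defines a multiplier. For a leaf $i$, the module $\varepsilon_0\Lambda\varepsilon_i$ is one-dimensional. So there are non-zero multipliers $t_{ij}:\Lambda\varepsilon_i\to\Lambda\varepsilon_j$ for all leaves $i,j$. Any preorder $\preceq$ on the leaves gives a thickening, by adjoining the $t_{ij}$ with $i\preceq j$.

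Equivalence relations give the modules indexed by set partitions in [Zi, St1]. The other preorders give modules with non-symmetric Cartan matrix, which appear to be missing from the list there. Their simplicity uses only the first paragraph of the proof of Lemma 5.4.
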